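\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\Zn}{\Z_5^n}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Collinear triples in sets with $3A\ne\Zn$]%
  {Collinear triples and stability \\ for sets with $3A\ne\Zn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip = 16pt

\begin{abstract}
Lev proved that a set $A\seq\Zn$ of density larger than $0.3$ either
satisfies $3A=\Zn$, or can be covered by two cosets of an index-$5$ subgroup.
We give a short proof which exhibits the subgroup explicitly: it is formed by
the directions of the lines containing at least three points of $A$.

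The proof needs only the pigeonhole principle and double counting. It uses
neither Kneser's theorem, nor characters, nor machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite abelian group. Given a set $A\seq G$ and an integer
$k\ge 1$, we write $kA$ for the set of all sums of $k$ elements of $A$,
repetitions allowed. Bajnok~\cite{b:b} found, for all $G$ and $k$, the
largest size $\M_k(G)$ of a set with $kA\ne G$; in particular,
$\M_3(\Zn)=2\cdot 5^{n-1}$. What do the sets of nearly this size look like?

Call $A$ \emph{aperiodic} if $A+g\ne A$ for all non-zero $g\in G$. Following
Lev~\cite{b:l1}, consider the sets that are maximal by inclusion subject to
$kA\ne G$, and let $\N_k(G)$ be the largest size of an aperiodic set among
them (or $0$ if there is none). Thus, every maximal set with more than
$\N_k(G)$ elements comes from a proper quotient of $G$. As explained
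in~\cite{b:l1}, the work of Klopsch and Lev~\cite{b:kl} gives $\N_3(G)$, a
few small groups aside, when $3$ divides $|G|$ or all divisors of $|G|$ are
$1$ modulo $3$, and a theorem of Davydov and Tombak~\cite{b:dt} gives
$\N_3(\Z_2^n)=2^{n-2}+1$ for $n\ge 4$.

For the group $\Zn$ there are two relevant constructions, both taken
from~\cite{b:l1}.

\begin{example}\label{x:cosets}
The threefold sumset of a union of two cosets of an index-$5$ subgroup
consists of four cosets, and so is not the whole group.
\end{example}

\begin{example}\label{x:sharp}
For $n\ge 2$, take an index-$5$ subgroup $F<\Zn$, an element $e\notin F$, and
a set $S\seq F\stm\{0\}$ containing exactly one element from each pair
$\{h,-h\}\seq F\stm\{0\}$. The set
  $$ B := (F\stm\{0\})\cup(e+S)\cup\{2e\} $$
has $(3\cdot 5^{n-1}-1)/2$ elements. A sum of three of them lying in $4e+F$
is either $h+2e+2e$ with $h\in F\stm\{0\}$, or $(e+s)+(e+s')+2e$ with
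$s,s'\in S$. Hence $4e\notin 3B$.
\end{example}

Our purpose is to give a simple proof of the main result of~\cite{b:l1}.

\begin{theorem}[Lev~\cite{b:l1}]\label{t:main}
Let $n\ge 1$. Every set $A\seq\Zn$ with $3A\ne\Zn$ and
$|A|>\frac32\cdot 5^{n-1}$ lies in a union of two cosets of an index-$5$
subgroup. Moreover, $\N_3(\Z_5)=2$, and
  $$ \N_3(\Zn)=\frac12\,(3\cdot 5^{n-1}-1),\quad n\ge 2. $$
\end{theorem}

The proof in~\cite{b:l1}, which is the only earlier one known to us, begins
with three propositions on the distribution of $A$ among the cosets of an
index-$5$ subgroup; these require Kneser's theorem and Kneser's lemma on
unions. A character sum estimate then supplies a subgroup to apply them to,
and ten linear programs, settled by computation, finish the argument. Lev
later adapted this method to sum-free sets in $\Zn$~\cite{b:l2}. His density
bound for that problem was lowered by Versteegen~\cite{b:v}, and the sharp
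bound was found by Reiher and Zotova~\cite{b:rz}. The last two papers combine
induction on $n$ with Kneser's theorem and a detailed study of the cosets of
an index-$25$ subgroup.

We work instead with the cosets of subgroups of \emph{order} $5$, that is,
with lines, and we compare different directions with each other. It turns out
that a single line with three points of $A$ forces many parallel lines to
have at least three points. From this we deduce that the directions of such
lines form a subgroup. Looking at the lines through one point of $A$ then
shows that this subgroup has index $5$, and that $A$ fills more than half of
each coset it meets. The theorem follows at once.

Two of the ingredients are familiar. Fixing a fullest coset and applying a
sumset inequality to it and a pair of other cosets, as we do in
Proposition~\ref{p:excess}, is a device used in~\cite{b:v}, and an analogue
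of our inequality~\eqref{e:six} is basic to~\cite{b:rz}. Counting along the
lines through a point is the classical way to bound a set with no three
collinear points; see Bose~\cite{b:bo}. What we believe to be new is the use
of the subgroup of directions, constructed in Proposition~\ref{p:group}.

Section~\ref{s:aux} contains three small lemmas. The structural assertion of
Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and the value of
$\N_3(\Zn)$ is derived from it in Section~\ref{s:N}.

\section{Auxiliary Results}\label{s:aux}

The first two lemmas are standard, the second being a case of the
Cauchy--Davenport theorem.

\begin{lemma}\label{l:box}
If subsets $X,Y$ of a finite abelian group $K$ satisfy $|X|+|Y|>|K|$, then
$X+Y=K$.
\end{lemma}

\begin{proof}
For each $g\in K$, the sets $X$ and $g-Y$ must intersect.
\end{proof}

\begin{lemma}\label{l:cd}
If non-empty sets $X,Y,Z\seq\Z_5$ satisfy $|X|+|Y|+|Z|\ge 7$, then
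$X+Y+Z=\Z_5$.
\end{lemma}

\begin{proof}
Let $|X|\ge|Y|\ge|Z|$. If $|X|+|Y|\ge 6$, apply Lemma~\ref{l:box} to $X$ and
$Y$. Otherwise the sizes are $3,2,2$. Then $Y+Z$ is a union of two distinct
translates of $Y$, so $|Y+Z|\ge 3$, and Lemma~\ref{l:box} applies to $X$ and
$Y+Z$.
\end{proof}

By a \emph{direction} we mean a subgroup $D\le\Zn$ of order $5$; its cosets
are the \emph{$D$-lines}. Each non-zero element lies in exactly one
direction. The \emph{excess} of a set $X\seq\Zn$ in the direction $D$ is
  $$ E_D(X) := \sum_L \max\{|X\cap L|-2,\,0\}, $$
where $L$ runs over all $D$-lines.

\begin{lemma}\label{l:grid}
Let $D_1,D_2$ be the coordinate directions of $\Z_5^2$. If a set
$X\seq\Z_5^2$ satisfies $|X|\le 10$ and
$E_{D_1}(X)+E_{D_2}(X)>\frac23\,|X|$, then $X$ contains a Cartesian product
of two three-element subsets of $\Z_5$.
\end{lemma}

\begin{proof}
Write $E:=E_{D_1}(X)+E_{D_2}(X)$, and call a row or a column \emph{heavy} if
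it has at least three points of $X$. Suppose that there are $r$ heavy rows
and $c$ heavy columns, and that $m$ points of $X$ lie both in a heavy row and
in a heavy column. Clearly, $r,c\le 3$, $m\le rc$, and $E\le 3(r+c)$.
Counting the incidences between the points of $X$ and the heavy lines gives
$E+2(r+c)\le|X|+m$, whence
  $$ 2(r+c)-m \le |X|-E < \frac13\,|X| < \frac12\,E \le \frac32\,(r+c). $$
Comparing the two ends, we get $r+c<2m\le 2rc$; therefore $r$ and $c$ cannot
both be at most $1$. Since $|X|\le 10$, the same chain shows that
$2(r+c)-m\le 3$, which can be rewritten as
  $$ (r-2)(c-2) \ge 1+(rc-m). $$
The right-hand side is at least $1$. Thus $r=c=3$, and then $m=9$, as
required.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Throughout this section $G:=\Zn$ and $q:=5^{n-1}$, so that there are $q$
lines in each direction, and $A\seq G$ is a set with
  $$ 3A\ne G \quad\text{and}\quad |A|>\frac32\,q. $$
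For a line $L$ we put $f(L):=|A\cap L|$. A direction $D$ is \emph{rich} if
$f(L)\ge 3$ for some $D$-line $L$; equivalently, if $E_D(A)>0$. We first show
that the excess, once positive, is large.

\begin{proposition}\label{p:excess}
If $D$ is rich, then $E_D(A)>\frac13\,|A|$.
\end{proposition}

\begin{proof}
Fix $g\in G\stm 3A$ and a $D$-line $L_0$ with $f(L_0)$ as large as possible.
The map $L\mapsto L':=g-L_0-L$ permutes the $D$-lines. Since the line
$L_0+L+L'=g+D$ is not contained in $3A$, Lemma~\ref{l:cd} gives
\begin{equation}\label{e:six}
  f(L_0)+f(L)+f(L')\le 6 \quad\text{whenever } f(L),f(L')>0.
\end{equation}
If $f(L_0)=3$, then $f(L)+f(L')\le 3$ for every $L$: by~\eqref{e:six} if both
terms are positive, and by the choice of $L_0$ otherwise. Summing over $L$
gives $2|A|\le 3q$, which is false.

Thus $f(L_0)\ge 4$. By~\eqref{e:six}, for every $L$ either one of
$f(L),f(L')$ vanishes, or both equal $1$. In any case,
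  $$ \min\{f(L),2\}+\min\{f(L'),2\}\le 2. $$
Summing over $L$ again, we obtain
  $$ |A|-E_D(A) = \sum_L\min\{f(L),2\} \le q < \frac23\,|A|, $$
and the assertion follows.
\end{proof}

Let $P_D$ denote the number of ordered pairs $(a,b)$ of distinct elements of
$A$ with $a-b\in D$.

\begin{proposition}\label{p:pairs}
We have $P_D>\frac23\,|A|$ for every direction $D$, and $P_D>2|A|$ if $D$ is
rich.
\end{proposition}

\begin{proof}
Every integer $t$ satisfies $t(t-1)\ge 2(t-1)$ and
$t(t-1)\ge 6\max\{t-2,0\}$, because the products $(t-1)(t-2)$, $(t-3)(t-4)$,
and $t(t-1)$ are non-negative. Taking $t=f(L)$ and summing over the $D$-lines
gives
  $$ P_D\ge 2(|A|-q)>\frac23\,|A| \quad\text{and}\quad P_D\ge 6E_D(A). $$
Now apply Proposition~\ref{p:excess}.
\end{proof}

\begin{proposition}\label{p:group}
The union $H$ of $\{0\}$ and all rich directions is a subgroup of $G$.
\end{proposition}

\begin{proof}
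It suffices to show that if $D_1\ne D_2$ are rich, then so are all six
directions in $V:=D_1\oplus D_2$. Suppose that one of them is not. Each
$V$-coset splits into five lines in that direction, and so contains at most
$10$ points of $A$. In particular,
\begin{equation}\label{e:nine}
  \sum_{D<V} P_D \le 9|A|,
\end{equation}
the sum being taken over the six directions in $V$.

By Proposition~\ref{p:excess}, $E_{D_1}(A)+E_{D_2}(A)>\frac23\,|A|$. Both
sides are additive over the $V$-cosets, so the same inequality holds for the
intersection of $A$ with some $V$-coset. We apply Lemma~\ref{l:grid} to this
intersection. Since every three-element subset of $\Z_5$ is an arithmetic
progression, we find $a\in A$ and generators $d_1,d_2$ of $D_1,D_2$ with
  $$ a+id_1+jd_2\in A \quad\text{for all } i,j\in\{-1,0,1\}. $$
The four distinct directions generated by $d_1$, $d_2$, $d_1+d_2$, and
$d_1-d_2$ are therefore rich. Proposition~\ref{p:pairs} now yields
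  $$ \sum_{D<V} P_D > \Big(4\cdot 2+2\cdot\frac23\Big)|A| > 9|A|, $$
contradicting~\eqref{e:nine}.
\end{proof}

It remains to show that $H$ has index $5$ and that $A$ meets at most two of
its cosets.

From $3A\ne G$ we get $2A\ne G$, so $|A|\le\frac12\,|G|$ by
Lemma~\ref{l:box}. If all $(|G|-1)/4$ directions were rich, then
Proposition~\ref{p:pairs} would give
  $$ |A|(|A|-1) = \sum_D P_D > \frac12\,|A|(|G|-1), $$
and hence $|A|>\frac12\,|G|$. Thus $H$ is a proper subgroup, and $|H|$
divides $q$.

Let $a\in A$. The complement of $a+H$ is covered by the $(5q-|H|)/4$ lines
$a+D$ with $D\not\le H$. These directions are not rich, so each of these
lines has at most one point of $A$ besides $a$. Consequently,
\begin{equation}\label{e:half}
  |H| \ge |A\cap(a+H)| \ge |A|-\frac{5q-|H|}4 > \frac{q+|H|}4.
\end{equation}
It follows that $|H|>q/3$, and therefore $|H|=q$. Now~\eqref{e:half} says
that $A$ contains more than half of every $H$-coset that it meets. By
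Lemma~\ref{l:box}, we have $a+b+H\seq 2A$ for all $a,b\in A$; that is, $2A$
is a union of $H$-cosets. As $2A\ne G$, the image $\overline A$ of $A$ in
$G/H\cong\Z_5$ satisfies $2\overline A\ne G/H$, and one more application of
Lemma~\ref{l:box} gives $|\overline A|\le 2$. This proves the first assertion
of Theorem~\ref{t:main}.

\section{From stability to $\N_3(\Zn)$}\label{s:N}

We keep the notation $q=5^{n-1}$, and ``maximal'' refers to the property
$3A\ne\Zn$. By what we have just proved and by Example~\ref{x:cosets}, the
maximal sets with more than $3q/2$ elements are exactly the unions of two
cosets of an index-$5$ subgroup. For $n=1$ these are the two-element sets,
which are aperiodic; thus $\N_3(\Z_5)=2$. For $n\ge 2$ none of them is
aperiodic, and so $\N_3(\Zn)\le(3q-1)/2$.

For the matching lower bound, let $n\ge 2$ and take the set $B$ of
Example~\ref{x:sharp}. Its size $(3q-1)/2$ is not divisible by $5$, so $B$ is
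aperiodic. No two cosets of an index-$5$ subgroup cover $B$: it meets three
cosets of $F$, while two cosets of any other index-$5$ subgroup contain only
$2q/5<q-1$ elements of $F$. A set properly containing $B$ thus has more than
$3q/2$ elements and admits no such cover, so its threefold sumset is $\Zn$.
Hence $B$ is maximal, which completes the proof of Theorem~\ref{t:main}.

\begin{thebibliography}{DT89}

\bibitem[B15]{b:b}
  {\sc B.~Bajnok},
  The $h$-critical number of finite abelian groups,
  \emph{Uniform Distribution Theory} {\bf 10} (2015), no.~2, 93--115.

\bibitem[Bo47]{b:bo}
  {\sc R.C.~Bose},
  Mathematical theory of the symmetrical factorial design,
  \emph{Sankhy\=a} {\bf 8} (1947), 107--166.

\bibitem[DT89]{b:dt}
  {\sc A.A.~Davydov} and {\sc L.M.~Tombak},
  Quasiperfect linear binary codes with distance $4$ and complete caps in
  projective geometry,
  \emph{Problemy Peredachi Informatsii} {\bf 25} (1989), no.~4, 11--23.

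\bibitem[KL09]{b:kl}
  {\sc B.~Klopsch} and {\sc V.F.~Lev},
  Generating abelian groups by addition only,
  \emph{Forum Mathematicum} {\bf 21} (2009), no.~1, 23--41.

\bibitem[L16]{b:l1}
  {\sc V.F.~Lev},
  Stability result for sets with $3A\ne\Z_5^n$,
  arXiv:1602.06715 (2016).

\bibitem[L23]{b:l2}
  {\sc V.F.~Lev},
  Sum-free sets in $\Z_5^n$,
  arXiv:2301.06750 (2023).

\bibitem[RZ26]{b:rz}
  {\sc C.~Reiher} and {\sc S.~Zotova},
  Large sum-free sets in finite vector spaces II,
  arXiv:2604.02894 (2026).

\bibitem[V23]{b:v}
  {\sc L.~Versteegen},
  The structure of large sum-free sets in $\mathbb F_p^n$,
  arXiv:2303.00828 (2023).

\end{thebibliography}

\end{document}
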